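\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\HH}{{\bf H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title{Siegel modular forms of level two and symmetric squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalla Piazza and van Geemen decomposed the spaces of Siegel modular forms of level two, in small genus and weight, under the finite symplectic group. In genus three and four they relied on a computer. We give a proof which can be checked by hand. It rests on the observation that, under the stabilizer of a vector, the ring of Heisenberg invariants in genus $g$ is a sum of symmetric squares of modules from genus $g-1$. We also give short proofs of their applications to the superstring measure, to the sextet forms of D'Hoker and Phong and to Miyawaki's cusp form.
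\end{abstract}

\maketitle

\section*{Introduction}

The group $Sp(2g):=Sp(2g,\FF_2)$ acts on the space $M_k(\Gamma_g(2))$ of Siegel modular forms of genus $g$, weight $k$ and level two. The main result of Dalla Piazza and van Geemen \cite{DG}, stated in \ref{theorem} below, is the decomposition of this representation for $g\leq3$ and $k=2,4,6,8$, and of the subspace given by theta constants for $g=4$ and $k=2,4$. Genus two goes back to Igusa \cite{I1}, see also \cite{BC}. In genus three and four, \cite{DG} uses a computer to diagonalize the sum of all transvections on spaces of dimension $870$, $3993$ and $2244$. As the eigenvalues do not separate the constituents in genus three, the linear relations among $680$ cubic and $3060$ quartic monomials in the forms of weight two are computed as well. We know of no other proof of these decompositions.

In this paper none of those computations is needed. We split the $2^g$ theta constants of the second order into two halves. This shows at once that, under the stabilizer of a vector of $\FF_2^{2g}$, their Heisenberg invariants form a sum of symmetric squares (section \ref{squares}). In genus three, two of the summands suffice. They are found from tensor products for $S_6$ and $S_5$, and they fix all multiplicities up to one parameter, which is given by the trace of an element of order nine. All four weights are treated together. In genus four we use Witt's theorem to embed the forms of weight $2$ and $4$ in a known permutation representation.

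Like \cite{DG}, we start from the descriptions of the rings of modular forms by Igusa and Runge, and we quote standard tables for finite groups. No result of \cite{DG} is assumed. Studying a representation through the eigenspaces of a unipotent radical is a familiar method; the point here is their simple form.

The applications are derived in section \ref{sextets} and section \ref{string}. For the superstring measure we use theta series of unimodular lattices, an idea due to Salvati Manni \cite{SM} and to Oura, Poor, Salvati Manni and Yuen \cite{OPSY}. The latter paper proves uniqueness by means of slopes of cusp forms. In genus four it goes further than \cite{DG}, and we do not recover that improvement. The appendix explains how the tables for the Weyl group $W(E_7)$ apply to $Sp(6)$.

\section{Modular forms and Heisenberg invariants}

\subsection{} We fix the notation, recall Runge's results and state the theorem. The group $\Gamma_g(2)$ is the kernel of $\Gamma_g=Sp(2g,\ZZ)\rightarrow Sp(2g)$. We identify $Sp(2)$ with $S_3$ and $Sp(4)$ with $S_6$ in such a way that transvections are transpositions, and $[\lambda]$ is the irreducible representation given by a partition $\lambda$. The irreducible representations of $Sp(6)$ have Frame's names (see \ref{names}); we omit the subscript when the degree determines the representation.

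\subsection{The groups $H_g$ and $G_g$}\label{groups}
Let $T_g$ be the vector space with basis $X_\sigma$, $\sigma\in\FF_2^g$. The Heisenberg group $H_g\subset GL(T_g)$ is generated by the scalars $\mu_4=\langle i\rangle$ and the maps
$$
X_\sigma\longmapsto X_{\sigma+x},\qquad X_\sigma\longmapsto(-1)^{x\sigma}X_\sigma\qquad(x\in\FF_2^g).
$$
One has $H_g/\mu_4\cong\FF_2^{2g}$. Each coset $v\neq0$ contains an involution $h_v$ of trace zero, and these together with $h_0=1$ are a basis of ${\rm End}(T_g)$.

For an integral symmetric matrix $B$ let $D_B(X_\sigma)=i^{\sigma B\,{}^t\!\sigma}X_\sigma$. We write $D_j$ for the special case $X_\sigma\mapsto i^{\sigma_j}X_\sigma$, where $\sigma_j\in\{0,1\}$. Let $K_j$ act by $\frac{1+i}{2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on the $j$-th factor of $T_g=(\CC^2)^{\otimes g}$. The $D_B$ and the $K_j$ generate a finite group $G_g$. It contains $H_g$ as a normal subgroup, and conjugation on $H_g/\mu_4$ gives $G_g/H_g\cong Sp(2g)$, see \cite{R1}, \cite{R2}. (Runge's generators are the $D_B$ and $K=K_1\cdots K_g$; note that $K_j=D_jKD_jK^{-1}D_j$.) The image of $D_j$ is a transvection.

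\subsection{Runge's theorem}\label{runge}
Give each $X_\sigma$ weight $1/2$. For a character $\chi:H_g\rightarrow\{\pm1\}$ let $R^\chi(g)=\oplus_kR^\chi_k(g)$ be the space of polynomials in the $X_\sigma$ on which $H_g$ acts by $\chi$, graded by weight. For $\chi=1$ this is the ring of invariants $R(g)$, a representation of $Sp(2g)$. Substituting the theta constant $\Theta[\sigma](\tau)=\theta[{}^\sigma_0](2\tau)$ for $X_\sigma$ gives an equivariant map
$$
R_k(g)\longrightarrow M_k(\Gamma_g(2))\qquad(k\mbox{ even}),
$$
where $D_B$ corresponds to $\tau\mapsto\tau+B$ and $K$ to $\tau\mapsto-\tau^{-1}$. Its image is denoted by $M_k^\theta(\Gamma_g(2))$.

By \cite{R1}, \cite{R2} the map is bijective for $g\leq2$. For $g=3$ it is surjective, and its kernel is the ideal generated by one polynomial of weight $8$. This polynomial is invariant, since $Sp(6)$ is simple. Thus
\begin{equation}\label{RM}
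R_k(3)\cong M_k(\Gamma_3(2))\quad(k=2,4,6),\qquad R_8(3)\cong M_8(\Gamma_3(2))+{\bf1}.
\end{equation}

\subsection{Dimensions}
The traces of $h_v$, $v\ne0$, on the symmetric powers of $T_g$ are the coefficients of $(1-t^2)^{-2^{g-1}}$. Averaging over $H_g$ we find that $R^\chi_k(g)=0$ unless $\chi(i)=(-1)^k$, and that in this case
\begin{equation}\label{dim}
\dim R^\chi_k(g)=\frac1{4^{g}}\left(\binom{2^g+2k-1}{2k}+c_\chi\binom{2^{g-1}+k-1}{k}\right),\qquad c_\chi:=\sum_{v\neq0}\chi(h_v).
\end{equation}
For $\chi=1$ this formula is also in \cite{DG}. It gives $\dim R_k(3)=15,135,870,3993$ for $k=2,4,6,8$, and $\dim R_k(4)=51,2244$ for $k=2,4$.

\subsection{The theorem of Dalla Piazza and van Geemen}\label{theorem}
{\it In genus one, $M_{2n}(\Gamma_1(2))\cong\Sym^n[21]$. In genus two,
\begin{align*}
M_2(\Gamma_2(2))&\cong[2^3],& M_6(\Gamma_2(2))&\cong[6]+2[2^3]+[42]+[31^3]+[21^4],\\
M_4(\Gamma_2(2))&\cong[6]+[2^3]+[42],& M_8(\Gamma_2(2))&\cong[6]+3[2^3]+3[42]+[31^3]+[321].
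\end{align*}
In genus three,
\begin{align*}
M_2(\Gamma_3(2))&\cong{\bf15},\\
M_4(\Gamma_3(2))&\cong{\bf1}+{\bf15}+{\bf35}_b+{\bf84},\\
M_6(\Gamma_3(2))&\cong{\bf1}+2\cdot{\bf15}+{\bf21}_b+{\bf35}_b+2\cdot{\bf84}+2\cdot{\bf105}_c+{\bf189}_c+{\bf216},\\
M_8(\Gamma_3(2))&\cong{\bf1}+4\cdot{\bf15}+{\bf35}_a+4\cdot{\bf35}_b+5\cdot{\bf84}+2\cdot{\bf105}_c+{\bf168}\\
&\qquad+2\cdot{\bf189}_c+3\cdot{\bf216}+3\cdot{\bf280}_b+2\cdot{\bf336}+{\bf420}.
\end{align*}
In genus four, with the irreducible representations of $Sp(8)$ specified in \ref{lagrange},}
$$
M^\theta_2(\Gamma_4(2))\cong{\bf51},\qquad M^\theta_4(\Gamma_4(2))\cong{\bf1}+{\bf135}+{\bf918}+{\bf1190}.
$$

\section{Restriction to the stabilizer of a vector}

\subsection{The subgroups $U$ and $L$}\label{UL}
Put $Y_\sigma=X_{0\sigma}$ and $Z_\sigma=X_{1\sigma}$ for $\sigma\in\FF_2^{g-1}$. Then $T_g=T_{g-1}\oplus T_{g-1}$, and we write block diagonal maps as pairs. The group $H_g$ is generated by $(1,-1)$, the $(h,h)$ with $h\in H_{g-1}$, and the exchange $Y\leftrightarrow Z$.

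All $(1,h)$ with $h\in H_{g-1}$ lie in $G_g$. Indeed, for diagonal $h$ they are among the $D_B$, and the translations are obtained by conjugating with $K_2,\ldots,K_g$. Their image in $Sp(2g)$ is an elementary abelian group $U\cong H_{g-1}/\{\pm1\}$ of order $2^{2g-1}$. It is normalized by the image $L\cong Sp(2g-2)$ of the $(\gamma,\gamma)$, $\gamma\in G_{g-1}$. Both groups fix the class of $(1,-1)$ in $\FF_2^{2g}$. Comparing orders, we see that $U\rtimes L$ is the stabilizer of this vector.

\subsection{The eigenspaces of $U$}\label{squares}
Let $g\geq2$ and let $\chi$ be a character of $U$, or equivalently of $H_{g-1}$. For a representation $V$ of $Sp(2g)$ we denote the $\chi$-eigenspace of $U$ by $V[\chi]$. Then, as graded representations of the stabilizer of $\chi$ in $L$,
\begin{equation}\label{key}
R(g)[\chi]\;\cong\;\Sym^2\bigl(R^\chi(g-1)\bigr).
\end{equation}
Here $\Sym^2$ is the symmetric square of a graded vector space.

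To prove this, take invariants in $\CC[Y]\otimes\CC[Z]$ in three steps. The invariants of $(1,-1)$ and $(-1,-1)$ are the polynomials which are even in $Y$ and in $Z$. They form $\oplus_{\chi,\chi'}R^\chi(g-1)\otimes R^{\chi'}(g-1)$. Invariance under the $(h,h)$ selects the summands with $\chi=\chi'$. Invariance under the exchange selects the symmetric tensors in these summands. Finally, $(1,h)$ acts on the summand with index $\chi$ by $\chi(h)$, and $(\gamma,\gamma)$ acts diagonally. This proves (\ref{key}).

\section{The cases $g=1$ and $g=2$}

\subsection{Genus one}
The ring $R(1)$ is the polynomial ring on $X_0^4+X_1^4$ and $X_0^2X_1^2$. These span the two eigenlines of $D_1$ in $R_2(1)$, and $K_1$ preserves neither line. Hence $R_2(1)=[21]$ and $R_{2n}(1)=\Sym^n[21]$.

\subsection{The invariants in genus two}\label{two}
Write $A_k=R_k(2)$. By Igusa \cite{I1}, $A_2=[2^3]$ and $R(2)$ is the quotient of $\Sym(A_2)$ by one $S_6$-invariant quartic. So $A_4=\Sym^2A_2$, $A_6=\Sym^3A_2$ and $A_8=\Sym^4A_2-[6]$. This gives the following multiplicities.
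$$
\begin{array}{l|cccccccc}
&[6]&[2^3]&[42]&[31^3]&[21^4]&[321]&[41^2]&[51]\\
\mbox{twisted label}&[6]&[51]&[42]&[41^2]&[3^2]&[321]&[31^3]&[2^3]\\ \hline
A_4&1&1&1&0&0&0&0&0\\
A_6&1&2&1&1&1&0&0&0\\
A_8&1&3&3&1&0&1&0&0\\ \hline
A_2\otimes A_4&1&3&2&2&1&1&0&0\\
A_2\otimes A_6&2&5&5&4&1&3&1&0\\
\Sym^2A_4&3&4&5&1&1&2&0&1
\end{array}
$$
To check the table, twist by an outer automorphism of $S_6$, so that $A_2$ becomes $[51]$. Let $M^\lambda$ be the permutation representation on the cosets of the Young subgroup of type $\lambda$. Sorting the monomials in six variables by their exponents shows that the second, third and fourth symmetric powers of $[51]$ are
$$
M^{42},\qquad M^{411}+M^{33}-M^{42},\qquad 2M^{42}+M^{321}-M^{33}.
$$
Two pairs of letters are equal, meet in one letter or are disjoint, hence
$$
\Sym^2M^{42}=M^{42}+M^{321}+\Ind_{S_4\times S_2}^{S_6}\bigl(([4]+[2^2])\boxtimes[2]\bigr).
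$$
Now apply Pieri's rule, and recall that tensoring with $[n]+[n-1,1]$ amounts to removing a box and adding a box in all possible ways. The first three rows prove the theorem for $g=2$.

\subsection{The semi-invariants of an odd characteristic}\label{odd}
The space $\wedge^2T_2$ has the basis
$$
\omega_{ab}=\sum_\sigma(-1)^{\sigma b}X_\sigma\wedge X_{\sigma+a}\qquad(a,b\in\FF_2^2,\;ab=1),
$$
indexed by the six odd characteristics. These are eigenvectors of $H_2$ with six distinct characters, which $S_6$ permutes in the natural way. From now on $\chi$ is one of these characters, $\omega$ is its eigenvector and $S_5$ is its stabilizer.

Each $h_v$, $v\neq0$, has trace $-2$ on $\wedge^2T_2$, and $\chi$ occurs once. Thus $16=6-2c_\chi$, so $c_\chi=-5$. By (\ref{dim}), $R^\chi_k(2)$ is zero for even $k$ and has dimension $0,4,16$ for $k=1,3,5$.

The preimage of $S_5$ in $G_2$ acts on $\omega$ by a character $\psi$ which extends $\chi$. Therefore
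$$
N_k:=\psi^{-1}\otimes R^\chi_k(2)
$$
is a representation of $S_5$. As $\omega\wedge\omega\neq0$ we have $\psi^2=\det$. The determinant is $1$ on $H_2$ and $-1$ on $D_1$, so $\psi^2=\sgn$. We claim that
\begin{equation}\label{N}
N_3=[41]\;\mbox{ or }\;[21^3],\qquad N_5=[32]+[31^2]+[2^21].
\end{equation}

Since $A_2$ generates $R(2)$, four general quartics $p_1,\ldots,p_4\in A_2$ are a system of parameters of $\CC[X]$. Then $\CC[X]$ is a free graded $\CC[p_1,\ldots,p_4]$-module, and so is its direct summand $R^\chi(2)$. The lowest non-zero piece of this module has weight $3$, so the $16$ products of the $p_j$ with a basis of that piece are independent. Hence multiplication $A_2\otimes N_3\rightarrow N_5$ is surjective.

The restriction of $A_2$ to $S_5$ is the irreducible representation $[2^21]$ of dimension $5$. If $N_3$ were reducible, it would be a sum of one-dimensional representations, and $5$ would divide $\dim N_5=16$. So $N_3$ is $[41]$ or $[21^3]$. In both cases $A_2\otimes N_3$ is the sum of $[32]$, $[31^2]$, $[2^21]$ and an irreducible representation of dimension $4$. Its only quotient of dimension $16$ is the one in (\ref{N}).

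\section{The case $g=3$}

\subsection{Two eigenspaces}\label{eigen}
Write $R_k=R_k(3)$, with $k\in\{2,4,6,8\}$. By (\ref{key}) the $U$-invariants are
$$
R_2^U=A_2,\qquad R_4^U=2A_4,\qquad R_6^U=A_6+A_2\otimes A_4,\qquad R_8^U=A_8+A_2\otimes A_6+\Sym^2A_4.
$$
For $\chi$ as in \ref{odd}, formulas (\ref{key}) and (\ref{N}) give $R_2[\chi]=R_4[\chi]=0$ and
\begin{align*}
R_6[\chi]&=\sgn\otimes\Sym^2N_3=[2^21]+[21^3]+[1^5],\\
R_8[\chi]&=\sgn\otimes N_3\otimes N_5=2[41]+3[32]+3[31^2]+3[2^21]+2[21^3].
\end{align*}
The two possibilities for $N_3$ differ by $\sgn$, and $N_5\cong\sgn\otimes N_5$, so they lead to the same result.

\subsection{The branching table}\label{branch}
Let $a_\lambda$ be the multiplicity of $[\lambda]$ in the $S_6$-representation $R_k^U$, and let $b_\mu$ be the multiplicity of $[\mu]$ in the $S_5$-representation $R_k[\chi]$. Their values, taken from \ref{two} and \ref{eigen}, are on the left of the table below. On the right are all irreducible representations $\pi$ of $Sp(6)$ for which $\pi^U$ contains $[\lambda]$, respectively $\pi[\chi]$ contains $[\mu]$; the multiplicity is always one. This right half is part of the branching rule from $W(E_7)$ to $W(D_6)$, see \cite{A} and \ref{weyl}.
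$$
\begin{array}{l|rrrr|l|l}
&k=2&4&6&8&\mbox{I}&\mbox{II}\\ \hline
a_{6}&0&2&2&6&1,\ 35_b&27\\
a_{2^3}&1&2&5&12&15,\ 84,\ 216&\\
a_{42}&0&2&3&13&35_b,\ 84,\ 168,\ 280_b&\\
a_{31^3}&0&0&3&6&105_c,\ 189_c,\ 336&\\
a_{21^4}&0&0&2&2&21_b,\ 189_c&105_a\\
a_{321}&0&0&1&6&216,\ 280_b&512\\
a_{41^2}&0&0&0&1&420&210_a\\
a_{51}&0&0&0&1&168&27,\ 120\\ \hline
b_{5}&0&0&0&0&&21_a,\ 27,\ 120,\ 210_a\\
b_{41}&0&0&0&2&168,\ 420&120,\ 189_a,\ 210_a,\ 405\\
b_{32}&0&0&0&3&280_b&105_b,\ 210_b,\ 378,\ 405,\ 512\\
b_{31^2}&0&0&0&3&336,\ 420&280_a,\ 315,\ 405,\ 512\\
b_{2^21}&0&0&1&3&216&70,\ 189_b,\ 210_b,\ 315,\ 378,\ 512\\
b_{21^3}&0&0&1&2&189_c&56,\ 105_a,\ 189_b,\ 280_a,\ 315,\ 378\\
b_{1^5}&0&0&1&0&21_b&7,\ 56,\ 105_a,\ 189_b
\end{array}
$$
(As a check, the degrees in a row add up to $63\dim[\lambda]$, respectively $378\dim[\mu]$.) Of the thirty irreducible representations, twelve are placed in column I, seventeen in column II, and ${\bf35}_a$ does not appear. If $m_\pi\geq0$ is the multiplicity of $\pi$ in $R_k$, then each $a_\lambda$ and each $b_\mu$ is the sum of the $m_\pi$ in its row.

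\subsection{The multiplicities up to one parameter}\label{solve}
In all four weights we have
$$
b_5=0,\qquad b_{41}=a_{41^2}+a_{51},\qquad b_{32}+b_{2^21}=a_{321},\qquad b_{21^3}+b_{1^5}=a_{21^4}.
$$
The first equality excludes $21_a$, $27$, $120$ and $210_a$. In each of the other three, the right hand side then cancels against terms on the left, and the remaining $m_\pi$ must vanish. They exclude in turn
$$
189_a,\ 405;\qquad 70,\ 105_b,\ 189_b,\ 210_b,\ 315,\ 378,\ 512;\qquad 7,\ 56,\ 105_a,\ 280_a.
$$
So column II can be deleted.

Six rows now have a single entry, and they give the multiplicities of $21_b$, $168$, $189_c$, $216$, $280_b$ and $420$. Next $b_{31^2}$ gives $m_{336}$, and $a_{31^3}$ gives $m_{105_c}$. Put $x=m_1$. Then $a_6$, $a_{42}$, $a_{2^3}$ and $\dim R_k$ successively give $m_{35_b}$, $m_{84}$, $m_{15}$ and $m_{35_a}$:
$$
\begin{array}{c|cccccccc|ccccc}
k&21_b&168&189_c&216&280_b&420&336&105_c&1&35_b&84&15&35_a\\ \hline
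2&0&0&0&0&0&0&0&0&x&-x&x&1-x&-x\\
4&0&0&0&0&0&0&0&0&x&2-x&x&2-x&1-x\\
6&1&0&1&1&0&0&0&2&x&2-x&1+x&3-x&1-x\\
8&0&1&2&3&3&1&2&2&x&6-x&3+x&6-x&3-x
\end{array}
$$

\subsection{An element of order nine}
Take an element of order $9$ in $Sp(6)$. As $H_3$ is a $2$-group, it has a lift $u\in G_3$ of order $9$. The ninth cyclotomic polynomial is irreducible over $\FF_2$, so none of $u,\ldots,u^8$ fixes a non-zero vector of $H_3/\mu_4$. This has two consequences.

First, $h\mapsto u^{-1}h^{-1}uh$ permutes $H_3/\mu_4$, so each element of $uH_3$ is conjugate to an element of $\mu_4u$. Averaging over $uH_3$ shows that the trace of $u$ on $R_k$ equals its trace on $\Sym^{2k}T_3$.

Second, conjugation by $u^j$, $1\leq j\leq8$, permutes the lines $\CC h_v$ in ${\rm End}(T_3)$ and fixes only $\CC h_0$. Hence $|\tr u^j|^2=1$ (a standard argument, cf.\ \cite{ZKGG}). The character of $\langle u\rangle$ on $T_3$ therefore has inner product $(64+8)/9=8=\dim T_3$ with itself. So the eigenvalues of $u$ are eight distinct ninth roots of unity. If $\zeta$ is the missing one, then
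$$
\sum_d\tr(u\,|\Sym^dT_3)\,t^d=\frac{1-\zeta t}{1-t^9}.
$$
This series has no terms of degree $4,8,12,16$. Thus $u$ has trace zero on $R_k$. With the character values in \ref{names} this reads
$$
m_1-m_{35_a}-m_{35_b}+m_{280_b}=0,
$$
so $x=0,1,1,2$ for $k=2,4,6,8$. Together with (\ref{RM}) this proves the theorem for $g=3$.

\subsection{The sextet forms and Miyawaki's cusp form}\label{sextets}
Let $S_0$ be the set of the six characteristics $[{}^{1a}_{1b}]$ with $[{}^a_b]$ odd. Its $Sp(6)$-orbit consists of the $336$ asyzygous sextets $S$ of \cite{DP}. Let $W_{as}\subset M_6(\Gamma_3(2))$ be the span of the forms $F_S=\prod_{\Delta\in S}\theta[\Delta]^2$. We recover the results of \cite{DG} on this space: {\it $W_{as}\cong{\bf105}_c$, its elements are cusp forms, and $\sum_SF_S^2$ is a non-zero cusp form of weight $12$ on $\Gamma_3$.}

By the addition formula (\cite{I2}, IV.1), $\theta[{}^{1a}_{1b}]^2$ corresponds to
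$$
\sum_\sigma(-1)^{\sigma b}(Y_\sigma Z_{\sigma+a}-Z_\sigma Y_{\sigma+a}).
$$
The map $D_1$ multiplies each of these six factors by $i$. The map $D_2$ multiplies the four with $a_1=1$ by $i$ and exchanges the other two. So the group $Sp(2)\times Sp(4)$, which preserves $S_0$, acts on $F_{S_0}$ by $\sgn\boxtimes1$. Hence $W_{as}$ is a non-zero quotient of the induced representation ${\bf21}_a+{\bf105}_c+{\bf210}_a$, see (\ref{ind}). Only ${\bf105}_c$ occurs in $M_6(\Gamma_3(2))$, so $W_{as}\cong{\bf105}_c$.

For cuspidality we follow a hint in \cite{DG}. View the characteristics as quadratic forms on $\FF_2^6$. A theta constant vanishes on the boundary component given by $v\neq0$ if its quadratic form is $1$ at $v$. The elements of $S_0$ are the sums of the odd form on $\FF_2^2$ and an odd form on $\FF_2^4$. At a non-zero $v=(v_1,v_2)$ they are all $1$ if $v_2=0$, and they take both values if $v_2\neq0$. So $F_{S_0}$, and hence each $F_S$, is a cusp form.

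The $F_S$ are permuted up to roots of unity. These roots are real, because the $D_B$ and $K_j$ preserve the real polynomials in $R(3)$. Thus $\sum F_S^2$ is invariant. It is not zero, since the $F_S$ are real, and not identically zero, on the purely imaginary $\tau$. Up to a scalar this is the form $F_{12}$ of Miyawaki \cite{Mi}.

\section{The case $g=4$}

\subsection{A basis in weight $2$ and $4$}
Let $k=2$ or $4$, and for the moment let $g$ be arbitrary. Let $Q$ be the space of vectors of even Hamming weight in $\FF_2^{2k}$ modulo $(1,\ldots,1)$, with the non-degenerate quadratic form $q={\rm wt}/2\bmod2$. The group $S_{2k}$ maps onto the orthogonal group of $Q$; these are the classical isomorphisms $O^-(2)\cong S_3$ and $O^+(6)\cong S_8$. The space $Q$ is familiar from the duality theory of the groups $G_g$, cf.\ \cite{GNW}.

As in \cite{NRS}, we encode a monomial of degree $2k$ by the $g\times2k$ matrix whose columns are its indices $\sigma$. The diagonal elements of $H_g$ fix the monomial if and only if all rows have even weight, and the translations add $(1,\ldots,1)$ to some of the rows. Summing over the translations, we get a basis $f_\phi$ of $R_k(g)$, indexed by the $S_{2k}$-orbits of linear maps $\phi:\FF_2^g\rightarrow Q$. Each $f_\phi$ has non-negative coefficients, and
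$$
D_Bf_\phi=(-1)^sf_\phi,\qquad s=\sum_jB_{jj}\,q(\phi e_j)+\sum_{j<l}B_{jl}\,(\phi e_j\cdot\phi e_l).
$$
These eigenvalues determine $q\circ\phi$. By Witt's theorem, two injective maps with the same $q\circ\phi$ lie in one orbit. So the $f_\phi$ with $\phi$ injective belong to distinct characters of the group of the $D_B$.

\subsection{The constant term}\label{constant}
We claim that {\it every non-zero subrepresentation $W\subset R_k(g)$ contains a polynomial in which $X_0^{2k}$ occurs.} Setting $Z=0$ defines an $L$-equivariant map $\Phi:R_k(g)\rightarrow R_k(g-1)$. By induction on $g$ it suffices to show that $\Phi(W)\neq0$.

Suppose that $\Phi(W)=0$. Then no $f_\phi$ with $\phi e_1=0$ occurs in an element of $W$. The permutations of the $X_\sigma$ by $GL(g,\FF_2)$ lie in $G_g$, because the elementary ones are among the $(1,h)$ of \ref{UL}, up to renumbering the coordinates. So only $f_\phi$ with $\phi$ injective occur. As these have distinct characters, $W$ contains one of them. But $\Phi(K_1f_\phi)$ is a non-zero multiple of $f_\phi(Y,Y)$, which is not zero because $f_\phi$ has non-negative coefficients. This contradiction proves the claim.

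\subsection{The decomposition}\label{lagrange}
The coefficient of $X_0^{2k}$ is the constant term of the Fourier series of the corresponding modular form. Hence \ref{constant} shows that $R_k(g)\cong M^\theta_k(\Gamma_g(2))$. The constant term is invariant under the block upper triangular matrices in $\Gamma_g$, whose image $P\subset Sp(2g)$ is the stabilizer of a Lagrangian subspace. By Frobenius reciprocity we get an equivariant map
$$
R_k(g)\longrightarrow\Ind_P^{Sp(2g)}({\bf1}),
$$
and it is injective, again by \ref{constant}.

The right hand side is the permutation representation on the Lagrangian subspaces. It is the sum of $g+1$ distinct irreducible representations, the eigenspaces of the dual polar graph (\cite{BCN}, \S9.4). For $g=4$ these are
$$
{\bf1}+{\bf51}+{\bf135}+{\bf918}+{\bf1190}.
$$
As $\dim R_2(4)=51$ and $\dim R_4(4)=2244=2295-51$, the proof of the theorem is complete.

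\subsection{Higher genus}
For any $g$ the embedding shows that $R_k(g)$ has exactly $\dim R_k(g)^P$ irreducible constituents. The group $P$ is generated by the $D_B$ and $GL(g,\FF_2)$. So there is one invariant for each possible rank of a map $\phi$ with $q\circ\phi=0$. The Witt index of $Q$ is $0$ for $k=2$ and $3$ for $k=4$. Thus $M^\theta_2(\Gamma_g(2))$ is irreducible, which is a result of van Geemen \cite{vG}. Moreover, $M_4^\theta(\Gamma_g(2))$ has exactly four constituents for all $g\geq3$, as was suggested in \cite{DG}.

\section{Consequences for the superstring measure}\label{string}

\subsection{} Let $O^+\subset Sp(2g)$ be the stabilizer of the characteristic $[0]$, and let $\epsilon$ be its character on $\theta[0]^4$. The forms $\Xi_8[0^{(g)}]$ of \cite{CDG} are required to be $O^+$-invariant of weight $8$. The factorization constraints prescribe their restriction to the diagonal $\HH_1^g$ of the Siegel upper half space $\HH_g$. The form $\Xi_6[0^{(3)}]$ sought in \cite{DP} should transform by $\epsilon$ and restrict to a non-zero multiple of $\prod_j\eta^{12}(\tau_j)$. So the uniqueness and non-existence results of \cite{DG} follow from these statements:
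\begin{enumerate}
\item[(a)] {\it Restriction to the diagonal is injective on $M_8(\Gamma_g(2))^{O^+}$ for $g=2,3$. On $M^\theta_8(\Gamma_4(2))^{O^+}$ its kernel is spanned by the Schottky form $J$.}
\item[(b)] {\it No form in the $\epsilon$-eigenspace $M_6(\Gamma_3(2))^\epsilon$ restricts to $\prod_j\eta^{12}(\tau_j)$.}
\end{enumerate}
The theorem, Frobenius reciprocity and (\ref{ind}) give
$$
\dim M_8(\Gamma_2(2))^{O^+}=1+3,\qquad\dim M_8(\Gamma_3(2))^{O^+}=1+4,\qquad\dim M_6(\Gamma_3(2))^\epsilon=2+1.
$$

\subsection{Self-dual codes}
For a binary self-dual code $C$ let $\vartheta_C$ be the sum of the monomials in the $\Theta[\sigma]$ given by all matrices with $g$ rows in $C$. It is the theta series of the unimodular lattice attached to $C$. Its restriction to the diagonal is $w_C^{\otimes g}$, where $w_C(\Theta[0],\Theta[1])$ is the usual weight enumerator.

The $\vartheta_C$ with $C$ of length $16$ span $M^\theta_8(\Gamma_g(2))^{O^+}$. This is Runge's theorem on the real Clifford group (\cite{NRS}, Theorem 4.9), since that group and the preimage of $O^+$ in $G_g$ agree up to eighth roots of unity. If $C$ has length $12$, then $\theta[0]^4\vartheta_C$ comes from a code of length $16$, so $\vartheta_C$ transforms by $\epsilon$.

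By \cite{Pl} there are three self-dual codes of length $12$, with $6,2,0$ words of weight two. There are seven of length $16$. Two are doubly even and have the same $w_C$, and the other five have $8,4,2,1,0$ words of weight two.

We will use that the $g$-th tensor powers of $g+1$ pairwise non-proportional vectors are independent. Indeed, a tensor product of $g$ suitable linear forms kills all but a given one of them.

\subsection{Weight $8$}
Let $2\leq g\leq4$. Choose $g+1$ of the five codes which are not doubly even; their $w_C^{\otimes g}$ are independent. They all have $w_C(1,i)=0$, since half of their words have weight $2$ modulo $4$, whereas $w_C(1,i)\neq0$ for a doubly even code. Adding one doubly even code, we get $g+2$ forms with independent restrictions. For $g=2,3$ they are therefore a basis of $M_8(\Gamma_g(2))^{O^+}$.

For $g=4$ these six forms and the difference of the two doubly even $\vartheta_C$ span $M_8^\theta(\Gamma_4(2))^{O^+}$. The difference vanishes on the diagonal, and it is a non-zero multiple of $J$ by \cite{I3}. This proves (a).

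\subsection{Weight $6$}
The three $w_C$ of length $12$ and the cusp form $\eta^{12}$ are pairwise non-proportional, so their four tensor cubes are independent. Hence the three $\vartheta_C$ are a basis of $M_6(\Gamma_3(2))^\epsilon$, and no linear combination of them restricts to $(\eta^{12})^{\otimes3}$. This proves (b).

\appendix
\section{The group $Sp(6)$ and the Weyl group of $E_7$}

\subsection{Characters}\label{names}
The character table of $Sp(6)$ is due to Frame \cite{F}. Representations of the same degree are distinguished by the trace of a transvection:
$$
\begin{array}{cc|cc|ccc|ccc|cc|cc}
21_a&21_b&35_a&35_b&105_a&105_b&105_c&189_a&189_b&189_c&210_a&210_b&280_a&280_b\\ \hline
9&-11&-5&15&-35&25&5&21&-51&-39&50&10&-40&40
\end{array}
$$
The trace of an element of order $9$ on an irreducible representation is the number in $\{0,1,-1\}$ which is congruent to the degree modulo $3$.

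\subsection{Reflection subgroups}\label{weyl}
One has $W(E_7)=Sp(6)\times\{\pm1\}$, and the projection to $Sp(6)$ maps the $63$ reflections to the $63$ transvections. The stabilizer $W(D_6)$ of a root maps isomorphically onto the stabilizer $U\rtimes L$ of a vector. Here $U$, the largest normal $2$-subgroup, corresponds to the even sign changes of the six coordinates. The complement $L$ is generated by reflections. After changing the signs of some coordinates, it is the group $S_6$ of permutation matrices.

The orbits of $L$ on the characters of $U$ have $1,6,15,10$ elements. So the six characters in \ref{odd} are the six coordinate signs. It follows that the multiplicities of $[\lambda]$ in $\pi^U$ and of $[\mu]$ in $\pi[\chi]$ are those of the irreducible $W(D_6)$-representations with bipartitions $\{\lambda,\emptyset\}$ and $\{\mu,1\}$ in $\pi$.

Alvis \cite{A} tabulates the restrictions from $W(E_7)$ to the subgroups of type $D_6A_1$, $A_7$ and $A_5A_2$. The first contains the branching rule used in \ref{branch}. The other two subgroups map onto $O^+(6)\cong S_8$, on which $\epsilon=\sgn$, and onto $Sp(2)\times Sp(4)$. They are needed only for the applications, through the following formulas, the first of which concerns $S_6$:
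\begin{equation}\label{ind}
\begin{aligned}
\Ind_{O^+}^{Sp(4)}(1)&=[6]+[42],&\qquad\Ind_{O^+}^{Sp(6)}(1)&={\bf1}+{\bf35}_b,\\
\Ind_{O^+}^{Sp(6)}(\epsilon)&={\bf15}+{\bf21}_b,&\qquad\Ind_{Sp(2)\times Sp(4)}^{Sp(6)}(\sgn\boxtimes1)&={\bf21}_a+{\bf105}_c+{\bf210}_a.
\end{aligned}
\end{equation}

\end{document}
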